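\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Schur-Weyl decompositions and cellular bases]{Schur-Weyl decompositions and cellular bases for finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group algebra of $\mathbf{GL}_n(\mathbb{F}_q)$ is cellular in every non-defining characteristic, and deduce an integral Schur-Weyl decomposition for the symmetric and dual symmetric inverse semigroups of finite vector spaces.
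\end{abstract}
\maketitle

\section{Introduction and description of results}\label{s1}

The classical Schur-Weyl duality makes two assertions about the space $(\mathbb{C}^n)^{\otimes k}$. The groups $\mathbf{GL}(n)$ and $S_k$ generate each other's centralizers on it, and it is a multiplicity-free sum of tensor products of a simple $\mathbf{GL}(n)$-module with a simple $S_k$-module. We call the second assertion the {\em Schur-Weyl decomposition}. Over the integers, or in positive characteristic, the direct sum has to be replaced by a filtration. The basic example of such a filtration is due to Murphy \cite{Mu}: the ring $\mathbb{Z}[S_k]$ has a chain of ideals whose factors are the tensor squares of the Specht modules. Graham and Lehrer \cite{GL} turned this property into the definition of a {\em cellular algebra}. Brauer algebras, partition algebras, $q$-Schur algebras and, at good primes, Hecke algebras of finite Weyl groups \cite{Ge} are cellular.

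Many variants of the duality are known, see for example \cite{So,BDM} and the references there. Kudryavtseva and Mazorchuk \cite{KM} found one between two finite inverse semigroups, the symmetric inverse semigroup $\mathcal{IS}_n$ and its categorical dual $\mathcal{I}^*_k$ from \cite{FL}. They left open how the two kinds of duality are related. Their tensor space is spanned by the maps from a $k$-element set to an $n$-element set. Factor each map through its image. Then $\mathcal{IS}_n$ acts on the injective factor, $\mathcal{I}^*_k$ acts on the surjective factor, and the tensor space becomes a sum of bimodules induced from the regular bimodules of the groups $S_r$. This accounts for the categorical dual. It also shows that an integral Schur-Weyl decomposition for these semigroups amounts to Murphy's theorem, compare \cite{Ea}.

Both semigroups can also be formed in the category of vector spaces over $\Fq$, where $q$ is a power of a prime $p$. The same factorization now leads to the groups $G_r=\mathbf{GL}_r(\Fq)$, and for these no analogue of Murphy's theorem seems to be known. The closest results are those of Dipper and James \cite{Ja,DJ2}, Takeuchi \cite{Ta}, Cline, Parshall and Scott \cite{CPS}, and Brundan, Dipper and Kleshchev \cite{BDK}. In characteristic different from $p$, they describe certain {\em quotients} of the group algebra in terms of $q$-Schur algebras. Each of these quotients accounts for the ordinary characters with one fixed cuspidal support. A block usually contains characters with many different supports, and it is the way they are glued together that has to be controlled; see \cite{De} for a recent comparison of the group algebra with such a quotient. Our main result concerns the whole group algebra:

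\medskip
{\em For all $n$ and $q$, the group algebra of $\mathbf{GL}_n(\Fq)$ over $\overline{\mathbb{Z}}[1/p]$ is cellular with respect to transposition of matrices. Its cell modules are lattices in the ordinary irreducible representations.}
\medskip

Here $\overline{\mathbb{Z}}$ is the ring of all algebraic integers. In particular, the group algebra is cellular over every algebraically closed field of characteristic $\ell\neq p$, with no further condition on $\ell$, $n$ or $q$. The chain of cell ideals is explicit and independent of $\ell$, although we do not give closed formulae for the basis elements.

The key step is made in Section~\ref{s2}, where we show that the largest cuspidal quotient of the $\ell$-adic group algebra is torsion-free. We start from the description of the endomorphism ring of the Gelfand-Graev module in \cite{He2,HM,LS}, and use a shuffle product of the kind considered in \cite{FO}. Related saturation results for the Bernstein centre appear in \cite{He1}, and related computations for $\ell>n$ in \cite{Pa}. As a by-product, we obtain an integral version of a polynomiality theorem of P\'erennou \cite{Pe}.

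Section~\ref{s3} treats the powers of one cuspidal module. It is a dual, integral form of the theory in \cite{Ja,BDK}, and we include the proof of the form we need. The main theorem is proved in Section~\ref{s4}. In Section~\ref{s5} we return to semigroups and obtain the integral Schur-Weyl decomposition for the two inverse semigroups of finite vector spaces, and also for full linear semigroups. For the complex representation theory of the latter, including a Schur-Weyl duality, see \cite{HSZ}.

We write $R[S]$ for the algebra of a semigroup $S$ over a commutative ring $R$. On a group algebra, $\tr$ denotes the coefficient of the identity element. Unadorned tensor products and duals are taken over the current ground ring.

\section{The cuspidal quotient of the group algebra}\label{s2}

We fix $n$ and assume $m\leq n$. Let $\zeta\in\mathbb{C}$ be a root of unity of order $|G_n|$, and put $R_0=\mathbb{Z}[1/p,\zeta]$ and $K_0=\mathbb{Q}(\zeta)$. Let $\cO$ be the completion of $R_0$ at a maximal ideal. We denote its fraction field by $K$, its normalized valuation by $v$ and its residue characteristic by $\ell$. Set $A_m=\cO[G_m]$.

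For a composition $\mu=(\mu_1,\dots,\mu_r)$ of $m$, let $G_\mu\subset G_m$ be the block diagonal subgroup. Let $u_\mu\in A_m$ be the average over the group of block upper unitriangular matrices. This idempotent commutes with $G_\mu$. The {\em Harish-Chandra product} of $A_{\mu_i}$-modules $N_i$ is
\[
N_1\circ\dots\circ N_r=A_mu_\mu\otimes_{\cO[G_\mu]}(N_1\otimes\dots\otimes N_r).
\]
Harish-Chandra induction is exact, transitive, and adjoint on both sides to $N\mapsto u_\mu N$. For right modules we use $u_\mu A_m$, and for bimodules we induce on both sides. A module is {\em cuspidal} if it is killed by all $u_\mu$ with $\mu\neq(m)$.

Fix a non-trivial additive character $\psi$ of $\Fq$. Let $\gamma_m\in A_m$ be the idempotent of the character $g\mapsto\psi(\sum_i g_{i,i+1})$ of the upper unitriangular group, and put $\gamma_\mu=u_\mu(\gamma_{\mu_1}\otimes\dots\otimes\gamma_{\mu_r})$.

Let $X_m$ be the set of multisets of $m$ roots of unity of order prime to $p$ that are stable under $x\mapsto x^q$. All these roots are powers of $\zeta$. We write the union of multisets as a sum. A point of $X_m$ is called {\em cuspidal} if it consists of a single orbit, taken with multiplicity one. We use the following known facts.

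\begin{enumerate}[(F1)]
\item (\cite{HL}.) If $u$ and $u'$ are the averages over the unipotent radicals of two parabolic subgroups with a common Levi subgroup, then right multiplication by $u'$ is an isomorphism $A_mu\to A_mu'$.

\item (\cite{Gr,DL,Ze}.) The Deligne-Lusztig parametrization identifies the cuspidal simple $K[G_d]$-modules with the cuspidal points of $X_d$. Every simple $K[G_m]$-module occurs in a product $\sigma_1\circ\dots\circ\sigma_r$ of cuspidal ones, and its {\em support} $\sigma_1+\dots+\sigma_r\in X_m$ is well defined. The Harish-Chandra product is a bijection from tuples of simple modules with supports $k_\sigma\sigma$, for distinct cuspidal $\sigma$, to simple modules with support $\sum k_\sigma\sigma$. For each $s\in X_m$, exactly one simple module $\pi_s$ with support $s$ is not killed by $\gamma_m$, and $\dim\gamma_m\pi_s=1$.

\item As $G_\mu$-modules, $u_\mu A_m\gamma_m\cong\bigotimes_i A_{\mu_i}\gamma_{\mu_i}$. Indeed, both are projective, and their characters agree by \cite[Theorem~2.9]{DLM}. By adjunction, $\gamma_m(N_1\circ\dots\circ N_r)\cong\bigotimes_i\gamma_{\mu_i}N_i$, naturally in the $N_i$.

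\item No non-zero $A_m$-module is killed by all $\gamma_\mu$, so $A_m=\sum_\mu A_m\gamma_\mu A_m$. This is Gelfand's argument, see \cite{Ze}. It applies to any module over $G_{m-1}\ltimes\Fq^{m-1}$: pass to a non-zero eigenspace of $\Fq^{m-1}$, for the trivial character or for $\psi$ of the last coordinate, and use induction.

\item (\cite[Theorem~10.1]{He2}, \cite{HM}, \cite[Main theorem]{LS}.) Let $B_m=\gamma_mA_m\gamma_m$. Its action on the lines $\gamma_m\pi_s$ identifies $B_m$ with a ring of functions on $X_m$. This ring is generated over $\cO$ by the elementary symmetric polynomials $e_1,\dots,e_m$. It is also the $\cO$-span of the Brauer characters of $G_m$ in characteristic $p$.
\end{enumerate}

If $a+b=m$, then the addition $X_a\times X_b\to X_m$ makes $B_a\otimes B_b$ a $B_m$-module. Let $\mathfrak{t}_m\subset B_m$ be the sum of the images of all $B_m$-linear maps $B_a\otimes B_b\to B_m$ with $a,b>0$. Let $I_m\subset A_m$ be the two-sided ideal generated by all $u_{(a,b)}$ with $a,b>0$. Thus $A_m/I_m$ is the largest cuspidal quotient of $A_m$.

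\begin{theorem}\label{thm1}
\begin{enumerate}[(i)]
\item\label{thm1.1} The ideal $\mathfrak{t}_m$ consists of all functions in $B_m$ that vanish at the cuspidal points.
\item\label{thm1.2} The algebra $A_m/I_m$ is torsion-free. Equivalently, $I_m$ is the annihilator in $A_m$ of the cuspidal simple $K[G_m]$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
A cuspidal point is not a sum of two non-empty stable multisets, so its characteristic function kills $K\otimes B_a\otimes B_b$. Hence $\mathfrak{t}_m$ vanishes at the cuspidal points. We prove the opposite inclusion in each local factor of $B_m$.

{\em Reduction to roots of unity of $\ell$-power order.} For a root of unity $x$, let $\bar x$ be its $\ell'$-part. By (F5), two points $s,s'\in X_m$ define the same maximal ideal of $B_m$ if and only if $\bar s=\bar s'$. Let $B_{\bar s}$ be the corresponding local factor.

For a power $Q$ of $q$, let $Y_k(Q)$ be the set of multisets of $k$ roots of unity of $\ell$-power order that are stable under $x\mapsto x^Q$. Let $C_k(Q)$ be the $\cO$-algebra of functions on $Y_k(Q)$ given by symmetric polynomials. Write $\bar s=\sum k_iO_i$, where the $O_i$ are distinct orbits of sizes $d_i$, and choose $z_i\in O_i$. A point $s$ above $\bar s$ is determined by the multisets
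\[
s_i=\{x/z_i\,:\,x\in s,\ \bar x=z_i\}\in Y_{k_i}(q^{d_i}),
\]
and these are arbitrary. We claim that
\begin{equation}\label{eq1}
B_{\bar s}=\bigotimes_i C_{k_i}(q^{d_i}).
\end{equation}
The inclusion $\subset$ holds because $s=\sum_i\sum_{0\leq j<d_i}(z_is_i)^{q^j}$. For the converse, the idempotents of the group algebra $\cO[x]/(x^{|G_n|}-1)$ provide a polynomial $\eta\in\cO[x]$ whose value at a power $x$ of $\zeta$ is $x/z_i$ if $\bar x=z_i$, and $0$ otherwise. Then $e_r(s_i)=e_r(\eta(s))$, and \eqref{eq1} follows.

Suppose that $\bar s$ contains two different orbits, and write $\bar s=\bar s'+\bar s''$ with disjoint non-empty summands. By \eqref{eq1}, the direct summand $B_{\bar s'}\otimes B_{\bar s''}$ of $B_a\otimes B_b$ is isomorphic to $B_{\bar s}$ as a $B_m$-module. Hence $B_{\bar s}\subset\mathfrak{t}_m$.

It remains to consider $\bar s=kO$. Put $Q=q^{|O|}$ and $C_j=C_j(Q)$, so that $B_{\bar s}=C_k$. The cuspidal points above $\bar s$ correspond to the set $Y^\circ\subset Y_k(Q)$ of single orbits. Let $D$ be the quotient of $C_k$ by the images of all $C_k$-linear maps $C_a\otimes C_b\to C_k$, where now $a+b=k$ and $a,b>0$. These images lie in $\mathfrak{t}_m$. So it is enough to show that $D$ embeds into the functions on $Y^\circ$. This is clear for $k=1$, and we assume $k>1$.

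{\em A shuffle map.} Let $\Lambda_k=\cO[x_1,\dots,x_k]^{S_k}$, and let $\mathfrak{i}_k\subset\Lambda_k$ be generated by the polynomials $e_r(x^Q)-e_r(x)$. The ring $\cO[x_1,\dots,x_k]$ is free of rank $k!$ over $\Lambda_k$, and free of rank $k!\,Q^k$ over $\cO[e_1(x^Q),\dots,e_k(x^Q)]$. Hence $\Lambda_k$ has a homogeneous basis of $Q^k$ elements over the latter ring. By induction on the degree, this basis spans $\Lambda_k/\mathfrak{i}_k$ over $\cO$.

On the other hand, $\Lambda_k/\mathfrak{i}_k$ has $Q^k$ points over $K$. They are the multisets of size $k$ stable under $x\mapsto x^Q$, with $0$ allowed, and these correspond to the monic polynomials of degree $k$ over $\mathbb{F}_Q$. Therefore $\Lambda_k/\mathfrak{i}_k$ embeds into the functions on these points, and $C_k$ is its local factor at $(1,\dots,1)$. The same holds for $a$ and $b$ in place of $k$.

Define $\Lambda_k$-linear maps $\partial,\Sh:\Lambda_a\otimes\Lambda_b\to\Lambda_k$ by
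\[
\partial(f)=\sum_{w\in S_k/(S_a\times S_b)}w\Big(f\prod_{i\leq a<j}(x_i-x_j)^{-1}\Big),\qquad \Sh(f)=\partial(\rho f),
\]
where $\rho=\prod_{i\leq a<j}(x_i^Q-x_j)$. As usual, $\partial(f)$ is a polynomial, since it is a skew-symmetric polynomial divided by the Vandermonde determinant.

Put $g=\prod_{i\leq a}(t-x_i)$ and $h=\prod_{j>a}(t-x_j)$. Let $\tilde g$ and $\tilde h$ be obtained from them by raising all roots to the power $Q$. Then
\[
\tilde g\tilde h-gh=(\tilde g-g)h+\tilde g(\tilde h-h).
\]
The coefficients of the left hand side generate $\mathfrak{i}_k$. The identity expresses them linearly in the coefficients of $\tilde g-g$ and $\tilde h-h$, which generate $\mathfrak{i}_a$ and $\mathfrak{i}_b$. The matrix of this expression is the Sylvester matrix of $\tilde g$ and $h$, with determinant $\pm\rho$. By Cramer's rule,
\[
\rho\,(\mathfrak{i}_a\otimes\Lambda_b+\Lambda_a\otimes\mathfrak{i}_b)\subset\mathfrak{i}_k(\Lambda_a\otimes\Lambda_b).
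\]
Thus $\Sh$ descends to a map $\Lambda_a/\mathfrak{i}_a\otimes\Lambda_b/\mathfrak{i}_b\to\Lambda_k/\mathfrak{i}_k$. Its localization is a $C_k$-linear map $C_a\otimes C_b\to C_k$. It follows that all values of $\Sh$ vanish in $D$.

Put $y_i=x_i-1$ and $\epsilon_r=e_r(y)$. The $\epsilon_r$ generate $C_k$ and lie in its maximal ideal. In the variables $y_i$, the lowest term of $\rho$ is $\prod(Qy_i-y_j)$. The Hall-Littlewood identities \cite[III, (1.4), (2.2), (2.8)]{Mac}, with parameter $Q^{-1}$, give
\begin{align}
\Sh(y_1\cdots y_a)&=Q^{ab}\epsilon_a+\text{terms of degree greater than }a,\label{eq2}\\
\Sh(1)&=\tbinom{k}{a}_Q+\text{terms of positive degree}.\label{eq3}
\end{align}
Let $\mathfrak{n}$ be the ideal of $D/\epsilon_kD$ generated by $\epsilon_1,\dots,\epsilon_{k-1}$. By \eqref{eq2}, we have $\epsilon_a\in(\epsilon_{a+1},\dots,\epsilon_{k-1})+\mathfrak{n}^2$ for $0<a<k$. Hence $\mathfrak{n}=\mathfrak{n}^2$, and $\mathfrak{n}=0$ by Nakayama's lemma. By \eqref{eq3}, $D/\epsilon_kD$ is then a quotient of $\cO/\binom{k}{a}_Q\cO$ for each $0<a<k$.

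{\em Comparison of lengths.} Let $o$ be the order of $Q$ modulo $\ell$, and let $\Phi_j$ be the $j$-th cyclotomic polynomial. The prime $\ell$ divides $\Phi_j(Q)$ only if $j$ is one of $o,o\ell,o\ell^2,\dots$. Let $a$ be the largest number smaller than $k$ in the list $1,o,o\ell,o\ell^2,\dots$. In the product
\[
\tbinom{k}{a}_Q=\prod_{j\leq k}\Phi_j(Q)^{\lfloor k/j\rfloor-\lfloor a/j\rfloor-\lfloor(k-a)/j\rfloor}
\]
the exponent is $0$ if $j$ divides $a$, and $1$ if $j=k$. Every member $j<k$ of our list divides $a$. Therefore
\begin{equation}\label{eq4}
\operatorname{length}_{\cO}(D/\epsilon_kD)\leq v(\Phi_k(Q)).
\end{equation}

Let $D'$ be the image of $D$ in the functions on $Y^\circ$, and let $Z$ be the kernel of $D\to D'$. Since $k>1$, the function $\epsilon_k$ has no zeros on $Y^\circ$. So it acts injectively on $D'$, and the length of $D'/\epsilon_kD'$ is the valuation of its determinant. This determinant is $\prod(x-1)$, taken over all $x$ of $\ell$-power order that have exact period $k$ under $x\mapsto x^Q$.

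The product of $1-x$ over all $x\neq1$ of $\ell$-power order with period dividing $j$ is the $\ell$-part of $Q^j-1$. M\"obius inversion now shows that $D'/\epsilon_kD'$ has length exactly $v(\Phi_k(Q))$. The sequence
\[
0\to Z/\epsilon_kZ\to D/\epsilon_kD\to D'/\epsilon_kD'\to0
\]
is exact because $\epsilon_k$ is injective on $D'$. By \eqref{eq4}, we get $Z=\epsilon_kZ$, and hence $Z=0$. This proves \eqref{thm1.1}.

{\em Passage to the group algebra.} Write $A=A_m$ and $\gamma=\gamma_m$. For $a+b=m$ with $a,b>0$, consider $N=\gamma_{(a,b)}A\gamma$. By (F3), it is free of rank one as a left $B_a\otimes B_b$-module. We have $\Hom(\pi_{s'}\circ\pi_{s''},\pi_s)=0$ unless $s=s'+s''$. So the right action of $B_m$ on $N$ is the one defined by addition of multisets.

Let $\varphi:N\to B_m$ be $B_m$-linear. The form $\tr(xy)$ is perfect on $\gamma A\gamma_{(a,b)}\times N$ and on $B_m\times B_m$. Choose $z\in\gamma A\gamma_{(a,b)}$ with $\tr(zy)=\tr(\varphi(y))$ for all $y\in N$. Replacing $y$ by $yc$, where $c\in B_m$, we find that $\varphi(y)=zy$. Thus $\mathfrak{t}_m\subset\gamma I_m\gamma$. The latter ideal vanishes at the cuspidal points, so $\gamma(A/I_m)\gamma$ is torsion-free by \eqref{thm1.1}.

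All $\gamma_\mu$ with $\mu\neq(m)$ lie in $I_m$. By (F4), $\gamma$ therefore generates the unit ideal of $A/I_m$. The torsion ideal $Z'$ of $A/I_m$ satisfies $\gamma Z'\gamma=0$, and hence $Z'=0$. Finally, $KI_m$ is the sum of the non-cuspidal simple components of $K[G_m]$. This gives \eqref{thm1.2}.
\end{proof}

We record a consequence which is not needed later. Let $\mathcal{P}_m$ be the Grothendieck group of finitely generated projective $\overline{\mathbb{F}}_q[G_m]$-modules. Induction from $G_a\times G_b$ to $G_{a+b}$ makes $\mathcal{P}=\bigoplus_{m\geq0}\mathcal{P}_m$ a commutative ring. For $q=p$, P\'erennou \cite{Pe} showed that $\mathbb{C}\otimes\mathcal{P}$ is a polynomial algebra.

\begin{proposition}\label{prop2}
The ring $\mathcal{P}$ is a polynomial ring over $\mathbb{Z}$, with one generator of degree $m$ for each cuspidal point of $X_m$.
\end{proposition}

\begin{proof}
The group $\mathcal{P}_m$ is dual to the lattice of Brauer characters, and the product is dual to restriction. By (F5), $\cO\otimes\mathcal{P}_m=B_m^*$. The form $\tr$ identifies $B_m^*$ with $B_m$, and $(B_a\otimes B_b)^*$ with $\Hom_{B_m}(B_a\otimes B_b,B_m)$. The product then becomes evaluation at $1$, so the decomposable elements form the ideal $\mathfrak{t}_m$. By Theorem~\ref{thm1}\eqref{thm1.1}, the group of indecomposables of degree $m$ has no $\ell$-torsion for $\ell\neq p$, and its rank is the number of cuspidal points.

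Over a sufficiently large $p$-adic ring, the Brauer characters span all functions on $X_m$, since they are linearly independent modulo $p$. So there is no $p$-torsion either. Lifting bases of the indecomposables, we obtain a surjection from a polynomial ring onto $\mathcal{P}$. It is bijective because both sides have rank $|X_m|$ in degree $m$.
\end{proof}

\section{A Schur-Weyl decomposition for powers of a cuspidal module}\label{s3}

Let $\sigma\in X_d$ be cuspidal, and let $L=L_\sigma$ be an $A_d$-lattice in $\pi_\sigma$. Every composition factor of the reduction of $L$ is cuspidal, so by (F4) it is not killed by $\gamma_d$. Since $\gamma_dL$ has rank one, the reduction is absolutely simple. Hence
\begin{equation}\label{eq5}
A_d\to\End_{\cO}(L)=L\otimes L^*\quad\text{is surjective.}
\end{equation}

Let $m=dk\leq n$, $A=A_m$, $\mu=(d,\dots,d)$ and $u=u_\mu$. Consider the left module $M=L\circ\dots\circ L$ and the right module $M'=L^*\circ\dots\circ L^*$, each with $k$ factors. We view $S_k$ as the group of block permutation matrices. It also acts on $L^{\otimes k}$ and $(L^*)^{\otimes k}$ by permuting the factors. Put $w_j=(j,j+1)$ and $t_j=uw_ju$. Then
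\begin{equation}\label{eq6}
t_jz=(w_jzw_j)t_j\quad\text{for all }z\in\cO[G_\mu].
\end{equation}
So we can define $A$-linear operators $T_j$ on $M$ and on $M'$ by
\[
(gu\otimes x)T_j=gt_j\otimes w_jx,\qquad T_j(x'\otimes ug)=w_jx'\otimes t_jg.
\]
Let $E_{\sigma,k}$ be the quotient of the $A$-bimodule $M\otimes M'$ by the span of all elements $yT_j\otimes y'-y\otimes T_jy'$.

Let $\chi$ be an irreducible character. We call a bimodule {\em split of type $\chi$} if it is isomorphic to $\Delta\otimes\Delta'$, where $\Delta$ is a lattice in the simple left module with character $\chi$, and $\Delta'$ is a lattice in the dual right module. The dual of such a bimodule is again split of type $\chi$. We denote the Kostka numbers by $\kappa_{\lambda\nu}$.

\begin{proposition}\label{prop3}
\begin{enumerate}[(i)]
\item\label{prop3.1} The irreducible characters with support $k\sigma$ have a unique labelling $\chi_{\sigma,\lambda}$ by the partitions $\lambda$ of $k$ such that $\chi_{\sigma,\lambda}(\gamma_{d\nu})=\kappa_{\lambda\nu}$ for all compositions $\nu$ of $k$. In particular, this labelling does not depend on $\cO$.
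\item\label{prop3.2} The bimodule $E_{\sigma,k}$ has a filtration whose factors are split of types $\chi_{\sigma,\lambda}$. From the bottom up, $\lambda$ runs through the partitions of $k$ in increasing lexicographic order.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F1), each $T_j$ is invertible. We have $uwu\cdot uw'u=uww'u$ whenever the lengths of $w,w'\in S_k$ add. Hence the $T_j$ satisfy the braid relations, and $T_w$ is defined for all $w\in S_k$.

We apply the Mackey formula to $M$. Since $L$ is cuspidal, only double cosets of block permutation matrices contribute. Thus $u_{\mu'}M=0$ unless $\mu'=d\nu$ for a composition $\nu$ of $k$, and
\begin{equation}\label{eq7}
u_{d\nu}M=\bigoplus_w M_\nu T_w,\quad\text{where }M_\nu=\cO[G_{d\nu}]u\otimes L^{\otimes k}\cong\bigotimes_iL^{\circ\nu_i}.
\end{equation}
Here $w$ runs through the shortest representatives of the cosets $S_\nu w$. For $\nu=(1,\dots,1)$, this and adjunction show that the $T_w$ form a basis of $\End_A(M)$.

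In particular, $K\otimes(L\circ L)$ is a sum of two non-isomorphic simple modules, one of which is $\pi_{2\sigma}$. The operator $T_1$ acts on them by units of $\cO$. We multiply all $T_j$ by one unit, which does not change $E_{\sigma,k}$, so that the eigenvalue on the other summand becomes $-1$. Let $\theta\in\cO^\times$ be the eigenvalue on $\pi_{2\sigma}$. Every $T_j$ is induced from this case, so $(T_j-\theta)(T_j+1)=0$. Thus the endomorphisms of $M$, written on the right, form the Hecke algebra $\cH$ of $S_k$ with parameter $\theta$.

By (F3), $\gamma_{d\nu}M_\nu$ has rank one, and each $T_j$ with $w_j\in S_\nu$ acts on it by $\theta$. So \eqref{eq7} gives an isomorphism of right $\cH$-modules
\begin{equation}\label{eq8}
\gamma_{d\nu}M\cong M^\nu:=\cO_\theta\otimes_{\cH_\nu}\cH.
\end{equation}
Here $\cH_\nu$ is the parabolic subalgebra, and $\cO_\theta$ is its rank one module $T_j\mapsto\theta$. By (F4), $A$ is a direct summand of a sum of modules $A\gamma_{\mu'}$. Hence $M=\Hom_A(A,M)$ is a direct summand, over $\cH$, of a sum of permutation modules $M^\nu$.

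The algebra $K\cH$ is split semisimple, being the endomorphism algebra of $KM$. Its simple modules are the Specht modules $S^\lambda$, and $S^\lambda$ has multiplicity $\kappa_{\lambda\nu}$ in $KM^\nu$, see \cite[Chapters~3 and~4]{Mat}. The simple constituents of $KM$ are therefore the modules $\Hom_{K\cH}(S^\lambda,KM)$. Now \eqref{prop3.1} follows from \eqref{eq8} and the unitriangularity of the Kostka matrix.

Next we identify $M'$ with $M^*$. Let $\pr:A\to\cO[G_\mu]$ delete all group elements outside $G_\mu$. The pairing
\[
\langle x'\otimes ug',\,gu\otimes x\rangle=x'\big(\pr(ug'gu)x\big)
\]
is $A$-invariant. It is perfect, as one sees by letting $g$ and $(g')^{-1}$ run through coset representatives of the parabolic subgroup. For $y\in A$ and $z\in G_\mu$, \eqref{eq6} gives $\tr(yt_jz)=\tr(t_jy\,w_jzw_j)$. Hence $\pr(yt_j)=w_j\pr(t_jy)w_j$, which says that the two operators $T_j$ are adjoint. Consequently,
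\[
E_{\sigma,k}=M\otimes_{\cH}M^*\quad\text{and}\quad E_{\sigma,k}^*=\End_{\cH}(M).
\]

The module $E_{\sigma,k}$ is torsion-free. Indeed, permutation modules are self-dual, and $\Hom_{\cH}(M^\nu,M^{\nu'})$ has a basis indexed by $S_\nu\backslash S_k/S_{\nu'}$, see \cite{DJ1}. The module
\[
M^\nu\otimes_{\cH}(M^{\nu'})^*\cong\cO_\theta\otimes_{\cH_\nu}\cH\otimes_{\cH_{\nu'}}\cO_\theta
\]
is spanned by one element for each double coset, and its dual is $\Hom_{\cH}(M^\nu,M^{\nu'})$. So it is free, and $E_{\sigma,k}$ is a direct summand of a sum of such modules.

Let $\mathcal{S}=\End_{\cH}(\bigoplus_\nu M^\nu)$ be the $\theta$-Schur algebra. By the semistandard basis theorem \cite[Theorem~4.13]{Mat}, $\mathcal{S}$ has a chain of ideals with factors $W_\lambda\otimes W'_\lambda$, where $\lambda$ decreases lexicographically from the bottom up. Here $W_\lambda$ and $W'_\lambda$ are the left and right Weyl modules. They are free over $\cO$, and $KW_\lambda\cong\Hom_{K\cH}(S^\lambda,\bigoplus_\nu KM^\nu)$.

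We have $\End_{\cH}(M)=\varepsilon\,\mathrm{Mat}_c(\mathcal{S})\,\varepsilon$ for some $c$ and some idempotent $\varepsilon$. This algebra inherits a chain of ideals with factors $\varepsilon W_\lambda^{\oplus c}\otimes(W'_\lambda)^{\oplus c}\varepsilon$. Via the homomorphism $A\to\End_{\cH}(M)$, these factors are split $A$-bimodules of types $\chi_{\sigma,\lambda}$. Since $E_{\sigma,k}$ is torsion-free, it is the dual of $\End_{\cH}(M)$. Dualizing the chain proves \eqref{prop3.2}.
\end{proof}

\section{A cellular basis for $\mathbf{GL}_n(\Fq)$}\label{s4}

Recall from \cite{GL} that an $R$-algebra with an anti-involution $\tau$ is {\em cellular} if it has a basis $\{c^\chi_{ij}\}$ of the following kind. The label $\chi$ runs through an ordered set, and $i,j$ run through a finite set depending on $\chi$. We require $\tau(c^\chi_{ij})=c^\chi_{ji}$ and, for each element $x$ of the algebra,
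\[
x\,c^\chi_{ij}\equiv\sum_{i'}r_x(i',i)\,c^\chi_{i'j}
\]
modulo the span of the basis elements with smaller labels, where the coefficients do not depend on $j$. The matrices $r_x$ define the {\em cell module} with label $\chi$.

Choose any total order on the cuspidal points of $X_1,\dots,X_n$ for which the size is non-decreasing. For $s=\sum k_\sigma\sigma$ and $s'=\sum k'_\sigma\sigma$, put $s<s'$ if $k_\sigma<k'_\sigma$ at the largest $\sigma$ where these numbers differ. This order is compatible with addition.

By (F2) and Proposition~\ref{prop3}\eqref{prop3.1}, each $\chi\in\Irr(G_n)$ is uniquely a Harish-Chandra product of characters $\chi_{\sigma,\lambda_\sigma}$ with distinct $\sigma$. We order $\Irr(G_n)$ first by support, and then lexicographically by the tuple $(\lambda_\sigma)$. Let $J_\chi$ be the intersection of $R_0[G_n]$ with the sum of those simple components of $K_0[G_n]$ that correspond to characters $\chi'\leq\chi$. Define $J_{<\chi}$ in the same way.

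From now on $\tau$ is the linear extension of the transposition $g\mapsto g^\top$. We call a commutative ring {\em admissible} if it is an algebra over $\overline{\mathbb{Z}}[1/p]$ or a local algebra over $R_0$. Every sufficiently large field of characteristic $\ell\neq p$ is admissible, and so is every sufficiently large ring of $\ell$-adic integers. The following is our main result.

\begin{theorem}\label{thm4}
\begin{enumerate}[(i)]
\item\label{thm4.1} For each $\chi\in\Irr(G_n)$ there are an $R_0[G_n]$-lattice $\Delta(\chi)$ with character $\chi$ and a fractional ideal $\mathfrak{a}_\chi$ of $R_0$ such that
\[
J_\chi/J_{<\chi}\cong\mathfrak{a}_\chi\otimes\Delta(\chi)\otimes\Delta(\chi).
\]
Here $g(a\otimes x\otimes y)h=a\otimes gx\otimes h^\top y$, and $\tau$ interchanges $x$ and $y$.
\item\label{thm4.2} For every admissible ring $R$, the algebra $R[G_n]$ is cellular with respect to $\tau$. Its cell modules are the modules $R\otimes_{R_0}\Delta(\chi)$, where $\chi\in\Irr(G_n)$.
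\item\label{thm4.3} If $R$ is admissible and local, then every finitely generated projective $R[G_n]$-module has a filtration by cell modules.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work over $\cO$, and show that $\cO\otimes(J_\chi/J_{<\chi})$ is split.

{\em A filtration by supports.} For two-sided ideals $\ff'\subset A_a$ and $\ff''\subset A_b$, let $\ff'*\ff''$ be the ideal of $A_{a+b}$ generated by $u_{(a,b)}(\ff'\otimes\ff'')$. This operation is associative and distributes over sums. It is also commutative. Indeed, after conjugation by a permutation matrix, $\ff''*\ff'$ is generated by $u^-(\ff'\otimes\ff'')$, where $u^-$ belongs to the opposite parabolic subgroup. By (F1), $u^-\in A_{a+b}u_{(a,b)}u^-$, and $u^-$ commutes with $G_a\times G_b$. Hence $\ff''*\ff'\subset\ff'*\ff''$, and equality follows by symmetry.

For a cuspidal $\sigma\in X_d$, let $\ff_\sigma\subset A_d$ be the annihilator of all $\pi_{\sigma'}$ with $\sigma'\in X_d$ cuspidal and $\sigma'>\sigma$. Define $\ff_\sigma^-$ in the same way, using $\sigma'\geq\sigma$. By \eqref{eq5}, $\ff_\sigma/\ff_\sigma^-$ is a non-zero ideal of $\End_{\cO}(L_\sigma)$. We can thus fix a bimodule isomorphism
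\begin{equation}\label{eq9}
\ff_\sigma/\ff_\sigma^-\cong L_\sigma\otimes L_\sigma^*.
\end{equation}
For $s=\sigma_1+\dots+\sigma_r$, put $\ff_s=\ff_{\sigma_1}*\dots*\ff_{\sigma_r}$. We claim that
\begin{equation}\label{eq10}
\ff_\sigma^-\subset\sum_{s\in X_d,\ s<\sigma}\ff_s.
\end{equation}
If $\sigma$ is not the first cuspidal point of $X_d$, then $\ff_\sigma^-=\ff_{\sigma'}$ for its predecessor $\sigma'$. If $\sigma$ is the first one, then Theorem~\ref{thm1}\eqref{thm1.2} gives
\[
\ff_\sigma^-=I_d=\sum_{0<a<d}A_a*A_{d-a}.
\]
Since $A_a=\ff_{\sigma'}$ for the last cuspidal point $\sigma'$ of $X_a$, the claim follows in this case too.

For $s\in X_n$, put $\ff_{\leq s}=\sum_{s'\leq s}\ff_{s'}$ and $\ff_{<s}=\sum_{s'<s}\ff_{s'}$. These ideals form a chain from $0$ to $A_n$.

{\em The factors of this filtration.} Write $s=\sigma_1+\dots+\sigma_r=\sum k_\sigma\sigma$ with $\sigma_1\leq\dots\leq\sigma_r$. Let $\mu$ be the sequence of sizes of the $\sigma_i$, and put $u=u_\mu$. By \eqref{eq10}, replacing one factor $\ff_{\sigma_i}$ of $\ff_s$ by $\ff_{\sigma_i}^-$ produces an ideal contained in $\ff_{<s}$. So \eqref{eq9} yields a surjection of bimodules
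\begin{gather*}
\Psi:(L_{\sigma_1}\circ\dots\circ L_{\sigma_r})\otimes(L^*_{\sigma_1}\circ\dots\circ L^*_{\sigma_r})\longrightarrow\ff_{\leq s}/\ff_{<s},\\
(gu\otimes x)\otimes(x'\otimes ug')\longmapsto g\,u\,f(x,x')\,g',
\end{gather*}
where $f(x,x')\in\bigotimes_i\ff_{\sigma_i}$ is any lift of $x\otimes x'$.

Suppose that $\sigma_j=\sigma_{j+1}$, and define $w_j$, $t_j$ and $T_j$ as in Section~\ref{s3}. The element $w_jf(w_jx,x')w_j$ is a lift of $x\otimes w_jx'$. Hence \eqref{eq6} gives
\[
g\,t_jf(w_jx,x')\,g'\equiv g\,f(x,w_jx')\,t_jg'\pmod{\ff_{<s}}.
\]
In other words, $\Psi(yT_j\otimes y')=\Psi(y\otimes T_jy')$. By exactness and transitivity of induction, $\Psi$ therefore factors through a surjection
\begin{equation}\label{eq11}
E_s\longrightarrow\ff_{\leq s}/\ff_{<s},
\end{equation}
where $E_s$ is the Harish-Chandra product of the bimodules $E_{\sigma,k_\sigma}$.

By Proposition~\ref{prop3}\eqref{prop3.2} and (F2), $E_s$ has a filtration with one split factor for each $\chi$ with support $s$, in our chosen order. In particular, $E_s$ is torsion-free, and
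\[
\sum_s\operatorname{rank}E_s=\sum_\chi\chi(1)^2=|G_n|=\sum_s\operatorname{rank}(\ff_{\leq s}/\ff_{<s}).
\]
So the kernel of each map \eqref{eq11} has rank zero, and hence is zero. We have obtained a chain of ideals in $A_n$ whose factors are split of types $\chi\in\Irr(G_n)$, in increasing order. As the factors are torsion-free, this chain consists of the ideals $\cO\otimes J_\chi$. Thus $\cO\otimes(J_\chi/J_{<\chi})$ is split, for every maximal ideal of $R_0$.

{\em The involution.} Every matrix is conjugate to its transpose, so $\tau$ preserves each simple component $\End(V_\chi)$ of $K_0[G_n]$. On this component it is the adjoint with respect to a symmetric or a skew-symmetric form, and its trace is $\chi(1)$ or $-\chi(1)$, respectively. The trace of $\tau$ on $K_0[G_n]$ is the number of symmetric matrices in $G_n$. By a theorem of Gow and Klyachko \cite{Go,Kl}, this number equals $\sum_\chi\chi(1)$. Hence all the forms are symmetric. We use them to identify $\End(V_\chi)$ with $V_\chi\otimes V_\chi$, so that $\tau$ becomes the flip.

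Now $N=J_\chi/J_{<\chi}$ is a flip-invariant lattice in $V_\chi\otimes V_\chi$. Choose an $R_0$-lattice $\Xi\subset V_\chi^*$, and let $\Delta$ be the span of all $(1\otimes\xi)(N)$ with $\xi\in\Xi$. This is a $G_n$-stable lattice in $V_\chi$. Put $\mathfrak{a}=\{c\in K_0:c(\Delta\otimes\Delta)\subset N\}$. Both constructions commute with completion.

Over $\cO$ we know that $\cO N=\Delta_1\otimes\Delta_2$ for two lattices $\Delta_1$ and $\Delta_2$. They are proportional, by flip-invariance, and $\cO\Delta$ is proportional to $\Delta_1$. So $N=\mathfrak{a}(\Delta\otimes\Delta)$ holds at every maximal ideal, and hence over $R_0$. This proves \eqref{thm4.1}.

{\em The basis.} Cellularity is preserved by base change. In \eqref{thm4.2} we may therefore assume that $R$ is $\overline{\mathbb{Z}}[1/p]$ or a localization of $R_0$ at a prime ideal. These are B\'ezout domains of characteristic zero. So $R\mathfrak{a}_\chi$ has a generator $a$, and $R\Delta(\chi)$ has a basis $\{x_i\}$. We lift the elements $a\otimes x_i\otimes x_j$ to elements $c^\chi_{ij}\in RJ_\chi$, by induction on $\chi$.

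For $i<j$, take any lift and put $c^\chi_{ji}=\tau(c^\chi_{ij})$. For $i=j$, start with any lift $c$. Then $z=\tau(c)-c$ lies in $RJ_{<\chi}$ and satisfies $\tau(z)=-z$. By induction, $\tau$ permutes a basis of $RJ_{<\chi}$. As $2$ is not a zero divisor, $z=y-\tau(y)$ for some $y\in RJ_{<\chi}$. The lift $c^\chi_{ii}=c+y$ is then fixed by $\tau$. The multiplication rule holds by \eqref{thm4.1}, and \eqref{thm4.2} follows.

Finally, tensor the chain of cell ideals over $R[G_n]$ with a finitely generated projective module. Each factor becomes the tensor product of a cell module with a finitely generated projective $R$-module. The latter is free if $R$ is local. This proves \eqref{thm4.3}.
\end{proof}

The prime $p$ has to be inverted. To see this, suppose that a block over a splitting discrete valuation ring has a chain of ideals with split factors. The top factor is the projection of the block to a simple component, and the bottom factor is dual to such a projection. An order which is split as a bimodule over itself is a full matrix ring. So the first and the last character of the block have irreducible reductions. But the principal $2$-block of $\mathbf{GL}_2(\mathbb{F}_4)$, which is that of the alternating group of degree five, has characters of degrees $1,3,3,5$. Only the first of them is irreducible modulo $2$.

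\section{A Schur-Weyl decomposition for $\mathcal{IS}(V)$ and $\mathcal{I}^*(W)$}\label{s5}

Let $V=\Fq^n$ and $W=\Fq^k$, and let $R$ be admissible for $G_{\max(n,k)}$. The semigroup $\mathcal{IS}(V)$ consists of all isomorphisms between subspaces of $V$, composed as partial maps. Its categorical dual $\mathcal{I}^*(W)$ consists of all isomorphisms between quotient spaces of $W$, see \cite{FL}. Passage to dual spaces identifies $\mathcal{I}^*(W)$ with the opposite of $\mathcal{IS}(W^*)$.

Our tensor space is $\mathbf{T}=R[V]^{\otimes k}$, the free $R$-module on the set $\Hom(W,V)$. An element $\alpha\in\mathcal{IS}(V)$ sends $f\in\Hom(W,V)$ to $\alpha f$ if the image of $f$ lies in the domain of $\alpha$, and to zero otherwise. An element $\beta:W/N'\to W/N$ of $\mathcal{I}^*(W)$ acts on the right. It sends $f$ to the composite
\[
W\to W/N'\xrightarrow{\ \beta\ }W/N\xrightarrow{\ f\ }V
\]
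if $f(N)=0$, and to zero otherwise. These two actions commute. With finite sets in place of vector spaces, they are the actions of \cite[Section~2]{KM}.

Let $P_r$ be the free $R$-module on the injections $\Fq^r\to V$, and let $P'_r$ be the free $R$-module on the surjections $W\to\Fq^r$. The same rules make $P_r$ a left $\mathcal{IS}(V)$-module and $P'_r$ a right $\mathcal{I}^*(W)$-module. The group $G_r$ acts freely on the other side. For $\chi\in\Irr(G_r)$, let $\Delta(\chi)$ and $\Delta'(\chi)$ now denote the left and right cell modules of $R[G_r]$. Put
\[
\Delta_V(\chi)=P_r\otimes_{R[G_r]}\Delta(\chi),\qquad\Delta'_W(\chi)=\Delta'(\chi)\otimes_{R[G_r]}P'_r.
\]
As a $G_n$-module, $\Delta_V(\chi)$ is the Harish-Chandra product of $\Delta(\chi)$ with the trivial $G_{n-r}$-module. The full linear semigroups $\End(V)$ and $\End(W)$ also act on $P_r$ and $P'_r$, by composition, where a composite of rank less than $r$ is replaced by zero.

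\begin{theorem}\label{thm5}
\begin{enumerate}[(i)]
\item\label{thm5.1} The algebra $R[\mathcal{IS}(V)]$ is cellular, with left cell modules $\Delta_V(\chi)$ for $\chi\in\Irr(G_r)$ and $0\leq r\leq n$. The algebra $R[\mathcal{I}^*(W)]$ is cellular, with right cell modules $\Delta'_W(\chi)$ for $\chi\in\Irr(G_r)$ and $0\leq r\leq k$.
\item\label{thm5.2} The bimodule $\mathbf{T}$ has a filtration with factors $\Delta_V(\chi)\otimes\Delta'_W(\chi)$, one for each $\chi\in\Irr(G_r)$ with $0\leq r\leq\min(n,k)$.
\item\label{thm5.3} Both statements also hold for the semigroups $\End(V)$ and $\End(W)$, acting on $\mathbf{T}$ by composition. For these semigroups the anti-involution is transposition.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass from maximal subgroups to semigroups as in \cite{St,Ea,Wi}. For $\alpha\in\mathcal{IS}(V)$, let $[\alpha]$ be the operator on $\bigoplus_rP_r$ that sends an injection $\iota$ to $\alpha\iota$ if the image of $\iota$ equals the domain of $\alpha$, and to zero otherwise. These operators form a basis of $\prod_r\End_{R[G_r]}(P_r)$. The element $\alpha$ acts as the sum of $[\alpha']$ over all restrictions $\alpha'$ of $\alpha$. By unitriangularity, $R[\mathcal{IS}(V)]$ is isomorphic to this product.

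The $r$-th factor of the product is a matrix algebra over $R[G_r]$. The matrix units multiplied by the elements $c^\chi_{ij}$ form a cellular basis of it, for the anti-involution that transposes a matrix and applies $\tau$ to its entries. The cell modules are the $\Delta_V(\chi)$. Applying this to $W^*$ completes the proof of \eqref{thm5.1}.

Both inverse semigroups preserve the span of the maps of a given rank. Factoring each map through its image gives an isomorphism of bimodules
\[
\mathbf{T}\cong\bigoplus_{r=0}^{\min(n,k)}P_r\otimes_{R[G_r]}R[G_r]\otimes_{R[G_r]}P'_r.
\]
The modules $P_r$ and $P'_r$ are free over $R[G_r]$. So the chain of cell ideals of $R[G_r]$ from Theorem~\ref{thm4} induces the filtration in \eqref{thm5.2}.

For \eqref{thm5.3}, choose representatives $a$ of the $G_r$-orbits on $n\times r$ matrices of rank $r$, and representatives $b$ of the orbits on $k\times r$ matrices of rank $r$. Every $n\times k$ matrix of rank $r$ is uniquely of the form $agb^\top$ with $g\in G_r$. Hence the elements $a\,c^\chi_{ij}\,b^\top$ form a basis of $\mathbf{T}$. Order their labels first by $r$ and then by $\chi$.

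For $x\in\End(V)$, the matrix $xa$ either has smaller rank or equals $a'g$ for a representative $a'$ and some $g\in G_r$. The same holds on the right. So this basis defines a filtration with the required factors. For $k=n$, with the same representatives on both sides, $\tau$ sends $a\,c^\chi_{ij}\,b^\top$ to $b\,c^\chi_{ji}\,a^\top$. In this case we obtain a cellular basis of $R[\End(V)]$.
\end{proof}

\end{document}
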